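\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\imag}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\title{Global Families of Time-Periodic Solutions of the Intermediate Long
Wave Equation Connecting Pairs of Traveling Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrose and Wilkening showed that pairs of traveling waves of the
Benjamin-Ono equation are joined by four-parameter families of
time-periodic solutions. Benjamin-Ono is the infinite depth case of the
intermediate long wave equation. We prove that these families exist at every
depth, with no restriction on amplitude, and that they tend to the known ones
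as the depth tends to infinity. At fixed mean, branches reconnect or blow up
according to the same rule on the speed indices as in deep water. Every
finite depth also admits a behavior that deep water does not: a branch can
return to the family of traveling waves that it left. We then extend
Wilkening's hierarchy of interior bifurcations to all depths. The solutions
are theta functions of arbitrary genus, attached to a half-plane with
collinear slits.
\end{abstract}

{\bf Key words.} Periodic solutions, intermediate long wave equation,
Benjamin-Ono equation, bifurcation, theta functions, harmonic measure

\vspace*{5pt}
{\bf AMS subject classifications.} 35Q53, 35B10, 37K20, 37K50, 30C85

\section{Introduction}

The intermediate long wave (ILW) equation models long internal waves in a
stratified fluid whose depth is measured by a parameter $\delta$
\cite{joseph,kkd}. At $\delta=\infty$ it is the Benjamin-Ono (B-O) equation.
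It is integrable at every depth, with an inverse scattering formalism
\cite{kas}, a bilinear form, and elliptic traveling waves
\cite{nm,miloh,parker}.

At infinite depth, time-periodic solutions are well understood. Ambrose and
Wilkening \cite{aw} found explicit four-parameter families of them joining
an $N$-hump to an $N'$-hump traveling wave, and determined when a path of
fixed mean reconnects and when it blows up. Wilkening \cite{wilk} placed
these families in an infinite hierarchy built from the multi-phase solutions
of \cite{si,dk}. G\'erard and Kappeler \cite{gk} later constructed global
Birkhoff coordinates, in which the frequencies are affine functions of the
actions. With Topalov, they used these to produce time-periodic solutions
with infinitely many gaps \cite{gkt}. All of this rests on closed formulas
that are special to $\delta=\infty$.

Much less is known at finite depth. Nakamura and Matsuno \cite{nm} derived
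two-phase waves subject to transcendental conditions on their parameters.
The closest work to ours is that of Tutiya \cite{tutiya}, who used
Krichever's construction \cite{kr77} to reduce the problem to finding a
Riemann surface on which two period vectors are collinear, and who found
such surfaces in genus two. The spatial period is not prescribed there, and
a smallness condition is needed to keep the zeros of the theta function out
of a strip. Higher genus and the shallow water regime are left open.

Here we remove the hypothesis $\delta=\infty$ from the theorem of \cite{aw}.
For every depth and every choice of indices allowed in \cite{aw}, we
construct a global four-parameter family of time-periodic solutions joining
two families of elliptic traveling waves (Theorem~\ref{thm:main}). Its mean
and frequency stay within a bounded distance of the deep water values at all
amplitudes, and the formulas of \cite{aw} reappear as $\delta\to\infty$. We
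also find a type of reconnection with no counterpart in \cite{aw}
(Theorem~\ref{thm:loop}), and show that every level of Wilkening's hierarchy
is reached from traveling waves at every depth (Theorem~\ref{thm:hier}). As
far as we know, none of these statements was previously available for any
finite $\delta$.

The algebraic part of our argument follows Krichever \cite{kr77,kr91} and
Tutiya, and the use of the mean to make frequencies commensurate comes from
\cite{aw,wilk}. The remaining work is global: we must find the Riemann
surfaces for all wave numbers and amplitudes, exclude zeros from the strip,
and control the frequencies without a closed formula for them. We do this by
potential theory in a slit half-plane. The parametrization is in the spirit
of Marchenko and Ostrovskii \cite{mo}, our amplitude parameters are modeled
on the KdV actions of \cite{fm}, and our uniqueness argument was suggested
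by the convex limit shape problem of Nekrasov and Okounkov \cite{no}.
Potential theory has also been applied to ILW in the small dispersion limit
\cite{mitchell}.

We do not claim to have found every time-periodic solution. Also, the
branches at fixed mean are obtained as closed connected sets, as is usual in
global bifurcation theory, and we do not prove that they are smooth curves.

Section~\ref{sec:waves} describes the traveling and multi-phase waves, with
proofs deferred to Appendices~\ref{app:bands} and~\ref{app:theta}.
Section~\ref{sec:exact} contains the main theorem and the discussion of
reconnection. The hierarchy is treated in Section~\ref{sec:interior}.

\section{Traveling Waves and Multi-Phase Waves}\label{sec:waves}

In this section we recall the traveling waves and embed them in a family of
solutions with any number of phases. The wave numbers and amplitudes of the
phases can be chosen freely.

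\subsection{Traveling Waves}

We write the ILW equation on $\R/2\pi\Z$ as
\begin{equation}\label{eq:ilw}
 u_t=H_\delta u_{xx}-uu_x,\qquad \hat H_\delta(n)=-i\coth(n\delta)
 \quad(n\ne0).
\end{equation}
The customary term $-u_x/\delta$ has been removed by adding a constant to
$u$. For $\delta=\infty$ this is the normalization of \cite{aw}. If $u$ is a
solution, so is its Galilean transform $u(x-at,t)+a$. Unless we say
otherwise, $\delta\in(0,\infty)$ is fixed, and
\[
 h=\frac{\pi}{2\delta},\qquad \varpi(n)=n^2\coth(n\delta).
\]
All our solutions have the form
\begin{equation}\label{eq:u}
 u=\alpha_0+2i\,\partial_x\log\frac{f_-}{f_+},\qquad
 f_\pm(x,t)=f(x\pm i\delta,t),
\end{equation}
where $f$ is entire and $2\pi$-periodic in $x$, positive for real $x$, and
free of zeros in the strip $|\imag x|\le\delta$. The mean of $u$ is then
$\alpha_0$. Writing $\log f=\sum L_ne^{inx}$, we have
\begin{equation}\label{eq:fourier}
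 \hat u_n=-4n\sinh(n\delta)L_n\quad(n\ne0),\qquad
 H_\delta u_x=2\,\partial_x^2\log(f_+f_-).
\end{equation}

The $N$-hump traveling waves \cite{nm,miloh,parker} come from
$f=\sum_{l\in\Z}e^{-Bl^2/2+ilZ}$ with $Z=N(x-ct)+\phi$. The strip is free of
zeros exactly when $B>2N\delta$, and Jacobi's product formula gives
\begin{equation}\label{eq:trav}
 u=\alpha_0+4N\sum_{l\ge1}(-1)^l\frac{\sinh(lN\delta)}{\sinh(lB/2)}\cos lZ .
\end{equation}
The function $v=u-\alpha_0$ satisfies
$(c-\alpha_0)v+H_\delta v_x=\frac12v^2+\text{const}$. After a translation,
all the coefficients in (\ref{eq:trav}) are positive, so the $N$th Fourier
coefficient of this equation shows that
\begin{equation}\label{eq:speed}
 c>\alpha_0-N\coth(N\delta).
\end{equation}

\subsection{Band Configurations}

Let $\HH$ be the upper half-plane, with variable $\kappa=\xi+i\eta$. The
Schwarz-Christoffel map
\[
 \lambda(\kappa)=\kappa-\frac{1}{2\delta}\log\kappa
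\]
takes $\HH$ conformally onto $\Pi\setminus[\lambda_*,\infty)$, where
$\Pi=\{\imag\lambda>-h\}$ and $\lambda_*=\lambda(1/2\delta)$. The negative
axis goes to $\partial\Pi$ and the positive axis to the two sides of the
ray. The preimage of $(-\infty,\lambda_*)$ is the curve
\begin{equation}\label{eq:curve}
 \mc Q=\{\kappa\in\HH:\ \arg\kappa=2\delta\imag\kappa\}
 =\{\eta\cot(2\delta\eta)+i\eta:\ 0<\eta<h\},
\end{equation}
which is familiar as the locus of the soliton spectrum \cite{kas}.

A \emph{configuration} consists of compact intervals $J_1,\dots,J_g$ in
$(-\infty,\lambda_*]$, called bands. They have positive length and disjoint
interiors, and are numbered from left to right. We set
$J_{g+1}=[\lambda_*,\infty)$ and call the interval between $J_j$ and
$J_{j+1}$ the $j$th gap. A gap is \emph{closed} if it is empty and
\emph{open} otherwise. The lengths of the bands and gaps identify the space
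of configurations with $(0,\infty)^g\times[0,\infty)^g$.

Let $K_j=\lambda^{-1}(J_j)$ for $j\le g$, $K=\bigcup K_j$ and
$\Omega=\HH\setminus K$. We use $\lambda$ to identify $\Omega$ with a slit
half-plane. Let $F_j$ be the harmonic measure of $K_j$ in $\Omega$, and let
$p$ be $h$ times the harmonic measure of the negative real axis. By
reflection, there are convergent expansions at infinity with real
coefficients,
\begin{equation}\label{eq:exp}
 \pi F_j=-\imag\Big(\frac{d_j}{\kappa}+\frac{\mu_j}{2\kappa^2}+\cdots\Big),
 \qquad
 p=\imag\Big(\frac{\log\kappa}{2\delta}+\frac b\kappa+\cdots\Big).
\end{equation}
We define the wave numbers, amplitude parameters and band speeds by
\begin{equation}\label{eq:data}
 n_j=d_1+\dots+d_j,\qquad
 \gamma_j=\frac1h\int_{j\text{th gap}}p\,d\lambda,\qquad
 c_j=-4\delta b-\frac{\mu_j}{d_j},
\end{equation}
and we write $\Gamma_j=\gamma_j+\dots+\gamma_g$. The $j$th gap is open if
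and only if $\gamma_j>0$.

\begin{proposition}\label{prop:param}
The map from configurations to $(d,\gamma)$ is a homeomorphism onto
$(0,\infty)^g\times[0,\infty)^g$.
\end{proposition}

\begin{proposition}\label{prop:speeds}
For fixed $d$, the speeds are continuous functions of
$\gamma\in[0,\infty)^g$ with the following properties.
\begin{itemize}
\item[(a)] $c_j-2\Gamma_j$ is bounded.
\item[(b)] $c_1>c_2>\dots>c_g$.
\item[(c)] At $\gamma=0$ we have $d_1c_1+\dots+d_jc_j=-\varpi(n_j)$.
\item[(d)] If $g=2$, then $c_2(\gamma_1,0)\to-2d_1-d_2\coth(d_2\delta)$ as
$\gamma_1\to\infty$.
\end{itemize}
\end{proposition}

Both propositions are proved in Appendix~\ref{app:bands}.

\subsection{Multi-Phase Waves}

To a configuration we attach the series
\begin{equation}\label{eq:theta}
 \theta(z)=\sum_{l\in\Z^g}\exp\Big(-\frac\pi2D(l)+i\,l\cdot z\Big),\qquad
 D(l)=\int_\Omega\Big|\nabla\sum_jl_jF_j\Big|^2 .
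\end{equation}
Put $l_{g+1}=0$. The Dirichlet integral $D(l)$ is infinite exactly when the
boundary values jump, that is, when $l_j\ne l_{j+1}$ at some closed gap.
Such terms drop out. Since $l\cdot z=\sum_j(l_j-l_{j+1})(z_1+\dots+z_j)$,
the function $\theta$ depends only on those sums $z_1+\dots+z_j$ that belong
to open gaps.

\begin{theorem}\label{thm:multi}
Fix integers $0<n_1<\dots<n_g$. For all $\gamma\in[0,\infty)^g$,
$\phi\in\R^g$ and $\alpha_0\in\R$, the function
\begin{equation}\label{eq:f}
 f(x,t)=\theta(z),\qquad z_j=\phi_j+d_j\big(x-(\alpha_0+c_j)t\big),
\end{equation}
has no zeros for $|\imag x|\le\delta$, $t\in\R$, and (\ref{eq:u}) is a
real-valued, real analytic solution of (\ref{eq:ilw}). Moreover:
\begin{itemize}
\item[(a)] $u$ and its derivatives depend continuously on
$(\gamma,\phi,\alpha_0)$, locally uniformly in $(x,t)$.
\item[(b)] $\frac1{2\pi}\int_0^{2\pi}(u-\alpha_0)^2dx
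=8\sum n_j\gamma_j+O(1)$, uniformly in the parameters.
\item[(c)] $u$ determines $\gamma$. It is constant if no gap is open. It is a
wave (\ref{eq:trav}) with $N=n_j$ if only the $j$th gap is open. It is not a
traveling wave if two or more gaps are open.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:theta}.

\section{Exact Time-Periodic Solutions}\label{sec:exact}

In this section we take $g=2$ and choose the mean so that the two phases
close up after a common time. We then study the level sets of the mean.

\subsection{Families Connecting Two Traveling Waves}

\begin{theorem}\label{thm:main}
Let $0<\delta<\infty$, and take integers with $N>N'>0$ and
$m=N\nu'-N'\nu>0$. For $(n_1,n_2)=(N',N)$ and $\gamma_1,\gamma_2\ge0$, set
\begin{equation}\label{eq:om}
 \omega=\frac{N'(N-N')}{m}(c_1-c_2),\qquad
 \alpha_0=\frac{\nu-\nu'}{N-N'}\,\omega-c_2 .
\end{equation}
Then $\omega>0$, and formula (\ref{eq:u}) with $f=\theta(z_1,z_2)$,
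\[
 z_1=N'(x-x_0)-\nu'\omega(t-t_0),\qquad
 z_1+z_2=N(x-x_0)-\nu\omega(t-t_0),
\]
gives a real analytic solution of (\ref{eq:ilw}) with time period
$T=2\pi/\omega$. It depends continuously on the four parameters
$\gamma_1,\gamma_2\ge0$ and $x_0,t_0\in\R$, and different $\gamma$ give
different solutions.
\begin{itemize}
\item[(a)] For $\gamma_1=0<\gamma_2$ it is an $N$-hump traveling wave with
$cT=2\pi\nu/N$. For $\gamma_2=0<\gamma_1$ it is an $N'$-hump traveling wave
with $cT=2\pi\nu'/N'$. On each of these edges, every admissible value of $B$
in (\ref{eq:trav}) occurs. For $\gamma=0$ it is the constant
\[
 \alpha_0^*=\frac{\nu'\varpi(N)-\nu\,\varpi(N')}{m}.
\]
For $\gamma_1,\gamma_2>0$ it is not a traveling wave.
\item[(b)] Uniformly on the quadrant $\gamma_1,\gamma_2\ge0$,
\begin{equation}\label{eq:asym}
 \omega=\frac{2N'(N-N')}{m}\gamma_1+O(1),\qquad
 \alpha_0=-2\gamma_2-\frac{2N'(\nu'-\nu)}{m}\gamma_1+O(1).
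\end{equation}
\item[(c)] Fix $\gamma_1,\gamma_2>0$ and let $\delta\to\infty$. Then
$\omega$, $\alpha_0$ and $u$ converge, the last locally uniformly with all
derivatives, to those of the B-O solution of \cite{aw} whose amplitude
parameters are $(\rho',\rho)=(\gamma_1,\gamma_2)$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:speeds}(b) gives $\omega>0$. Equations (\ref{eq:om})
are equivalent to
\[
 d_1(\alpha_0+c_1)=\nu'\omega,\qquad d_2(\alpha_0+c_2)=(\nu-\nu')\omega .
\]
Hence $f$ has the form (\ref{eq:f}) and Theorem~\ref{thm:multi} applies.
Periodicity in time follows from the periodicity of $\theta$. The value of
$\alpha_0^*$ and part (b) follow from Proposition~\ref{prop:speeds}(c) and
(a).

On the edge $\gamma_1=0$, the number $B=\pi D(1,1)>2N\delta$ is continuous
in $\gamma_2$ and tends to $\infty$ as $\gamma_2\to0$
(Appendix~\ref{app:cont}). The $L^2$ norm of $u-\alpha_0$ is unbounded on
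this edge by Theorem~\ref{thm:multi}(b), so (\ref{eq:trav}) forces
$\inf B=2N\delta$. The other edge is treated in the same way. Part (c) is
proved in Appendix~\ref{app:deep}.
\end{proof}

In particular, for each admissible choice of indices, every elliptic
$N$-hump or $N'$-hump wave becomes a bifurcation point once a suitable
constant is added to it.

\subsection{Reconnection and Blow-Up at Fixed Mean}

Let $Z_a$ be the set of $\gamma$ in the closed quadrant for which
$\alpha_0(\gamma)=a$. A continuum is a compact connected set. We use two
standard topological facts \cite{newman,whyburn}.
\begin{itemize}
\item[(T1)] If a continuous function on a closed triangle is greater than
$a$ at one boundary point and less than $a$ at another, then its level set
at height $a$ contains a continuum meeting both boundary arcs between these
points.
\item[(T2)] If a closed subset of $\R^n$ contains continua of arbitrarily
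large diameter that meet a fixed compact set, then it has an unbounded
component meeting that set.
\end{itemize}
We apply (T1) to $\alpha_0$ on the triangles $\gamma_1+\gamma_2\le R$, with
$R$ large.

\medskip
\underline{\emph{Case 1:}} ($\nu<\nu'$) By (\ref{eq:asym}),
$\alpha_0\to-\infty$ as $|\gamma|\to\infty$. Every $Z_a$ is therefore
compact, and blow-up is impossible. For $a<\alpha_0^*$, apply (T1) to the
origin and a point of the hypotenuse. We obtain a continuum in $Z_a$ that
meets both edges and avoids the origin. Thus \emph{for every
$a<\alpha_0^*$, a continuum of time-periodic solutions of mean $a$ joins an
$N$-hump to an $N'$-hump traveling wave.}

\medskip
\underline{\emph{Case 2:}} ($\nu=\nu'$) Here $\alpha_0=-c_2$. It tends to
$-\infty$ along the $\gamma_2$-axis, and by
Proposition~\ref{prop:speeds}(d) it tends to
\[
 \alpha_\infty=2N'+(N-N')\coth\big((N-N')\delta\big)
\]
along the $\gamma_1$-axis. For $a<\alpha_\infty$, the set $Z_a$ meets the
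axes in a compact set. Applied to the two acute vertices, (T1) gives a
continuum in $Z_a$ from that set to the hypotenuse. By (T2), \emph{an
unbounded branch of mean $a$ issues from a traveling wave or a constant.}
By (\ref{eq:asym}), $|\gamma|\to\infty$ in $Z_a$ implies
$\gamma_1\to\infty$. In this limit $T\to0$, and the $L^2$ norm blows up by
Theorem~\ref{thm:multi}(b).

\medskip
\underline{\emph{Case 3:}} ($\nu>\nu'$) Now $\alpha_0\to+\infty$ along the
$\gamma_1$-axis. The argument and the conclusions of Case~2 hold for every
$a\in\R$.

\subsection{A Fourth Type of Reconnection}

In deep water $\alpha_0$ is an affine function of $\gamma$, and in Case~1 a
level set meets each edge at most once \cite{aw}. This fails at every finite
depth.

\begin{theorem}\label{thm:loop}
Let $(N',N)=(1,2)$ and $\nu=\nu'-1$, and suppose that
\[
 1+2\coth2\delta\le a<2+\coth\delta .
\]
For all sufficiently large $\nu'$, the family of Theorem~\ref{thm:main}
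contains a continuum of solutions of mean $a$ that joins two different
one-hump traveling waves, passes through solutions that are not traveling
waves, and contains no two-hump traveling wave.
\end{theorem}

The interval of means has length $1-\tanh\delta$. It is non-empty at every
finite depth and disappears in the B-O limit.

\begin{proof}
Here $\alpha_0=-c_2-(c_1-c_2)/(\nu'+1)<-c_2$. On the edge
$\gamma_1=0<\gamma_2$, let $c=(d_1c_1+d_2c_2)/N$, which is the speed of the
traveling wave when its mean is zero. We show in Appendix~\ref{app:edge}
that
\begin{equation}\label{eq:edge}
 |c_2-c|\le\frac{N^2}{4d_2}.
\end{equation}
The right side equals 1. By (\ref{eq:speed}) and continuity,
$-c_2\le1+2\coth2\delta$ on the closed edge $\gamma_1=0$, so $\alpha_0<a$
there.

By Proposition~\ref{prop:speeds}(d), there is a point
$\gamma^*=(\gamma_1^*,0)$ at which $-c_2>a$. The speeds do not depend on
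$\nu'$, so $\alpha_0(\gamma^*)>a$ when $\nu'$ is large. For such a $\nu'$,
choose $R>\gamma_1^*$ so that $\alpha_0<a$ on the hypotenuse, and apply (T1)
to $\gamma^*$ and the origin. The resulting continuum avoids the hypotenuse
and the $\gamma_2$-axis, so it meets the $\gamma_1$-axis on both sides of
$\gamma^*$. It does not contain $\gamma^*$, and must therefore enter the
open quadrant.
\end{proof}

\section{Interior Bifurcations}\label{sec:interior}

Finally we allow any number $g\ge2$ of phases. Fix integers
$0<n_1<\dots<n_g$ and $\nu_1,\dots,\nu_g$, put $\nu_0=0$, and define the
slopes $s_j=(\nu_j-\nu_{j-1})/d_j$. The solution of Theorem~\ref{thm:multi}
has period $2\pi/\omega$, where $\omega>0$, if
\begin{equation}\label{eq:res}
 \sum_{r\le j}d_r(\alpha_0+c_r)=\nu_j\omega
 \qquad\text{for every $j$ with }\gamma_j>0.
\end{equation}
The mean alone no longer suffices to solve these equations. Nevertheless,
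the condition on the indices found in \cite{wilk} for B-O remains the right
one.

\begin{theorem}\label{thm:hier}
Equations (\ref{eq:res}) have a solution $(\alpha_0,\omega,\gamma)$ with
$\omega>0$ and all gaps open if and only if $s_1>\dots>s_g$. In that case,
for every mean $\alpha_0$ there is a closed connected set
$\mc C\subset[0,\infty)^{1+g}$ of solutions $(\omega,\gamma)$ with the
following properties.
\begin{itemize}
\item[(a)] $\omega$ takes every value in $[0,\infty)$ on $\mc C$.
\item[(b)] The points of $\mc C$ with $\omega$ small are traveling waves or
constants.
\item[(c)] $|2\Gamma_j-\max(\omega s_j-\alpha_0,0)|\le C$ on $\mc C$, where
$C$ depends only on $\delta$ and the $n_j$. In particular, all $g$ gaps are
open whenever $\omega s_g-\alpha_0>C$ and $\omega(s_j-s_{j+1})>2C$ for all
$j<g$.
\end{itemize}
\end{theorem}

\begin{proof}
If all gaps are open, (\ref{eq:res}) says that $\alpha_0+c_j=\omega s_j$ for
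all $j$. The slopes then decrease by Proposition~\ref{prop:speeds}(b). The
converse follows from (a) and (c) by taking $\omega$ large and then
$\alpha_0$ very negative.

Suppose the slopes decrease. Give $\R^g$ the inner product
$\sum d_jy_jy_j'$. Let $\mc P$ be the nearest point projection onto the cone
$\{y_1\ge\dots\ge y_g\ge0\}$, which is the range of $\Gamma$. By
Proposition~\ref{prop:speeds}(a), the vector $c-2\Gamma$ stays in a closed
ball $\mc B$ of some radius $C$ about the origin. For $\omega\ge0$ and
$e\in\mc B$, define $\gamma$ by
\[
 2\Gamma=\mc P(\omega s-\alpha_0\mathbf 1-e),\qquad \mathbf 1=(1,\dots,1),
\]
and put $\Phi(\omega,e)=c(\gamma)-2\Gamma\in\mc B$. Browder's theorem
\cite{browder} says that the fixed points of a continuous map
$[0,R]\times\mc B\to\mc B$ contain a continuum joining $\omega=0$ to
$\omega=R$. By (T2), the fixed point set of $\Phi$ has an unbounded
component meeting $\omega=0$. Let $\mc C$ be its image under the proper map
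$(\omega,e)\mapsto(\omega,\gamma)$. Then $\mc C$ is closed and connected,
and (a) holds.

At a fixed point,
$2\Gamma-(\omega s-\alpha_0\mathbf 1-e)=c+\alpha_0\mathbf 1-\omega s$. If
$\gamma_j>0$, then $2\Gamma$ can be moved within the cone in both directions
along $(1,\dots,1,0,\dots,0)$, with $j$ ones. The difference
$c+\alpha_0\mathbf 1-\omega s$ is therefore orthogonal to this vector, which
is (\ref{eq:res}). Part (c) holds because $\mc P$ does not increase
distances and sends a decreasing vector to its positive part.

For (b), note that the part of $\mc C$ with $\omega\le1$ is compact. If gaps
$i<j$ are both open there, then
\[
 \omega\Big(\frac{\nu_i}{n_i}-\frac{\nu_j}{n_j}\Big)
 =\frac1{n_i}\sum_{r\le i}d_rc_r-\frac1{n_j}\sum_{r\le j}d_rc_r .
\]
The right side has a positive lower bound by
Proposition~\ref{prop:speeds}(b), so $\omega$ cannot be small.
\end{proof}

Thus, if $s_g>0$ or the mean is sufficiently negative, a branch of fixed
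mean climbs from the first level of the hierarchy to the $g$th as the period
decreases. It may cross several levels at one bifurcation, as happens for
B-O \cite{wilk}. If $s_g>0$, it blows up as $T\to0$ with all $g$ phases
present. If $s_g<0$, it leaves the $g$th level again, because on that level
$\omega s_g-\alpha_0=c_g\ge-C$.

\appendix

\section{Formulas and Estimates for Band Configurations}\label{app:bands}

We use standard facts about harmonic measure, Green potentials and balayage
\cite{gm,landkof}. In particular, the maximum principle for bounded harmonic
functions allows finitely many exceptional boundary points.

\subsection{Potentials}\label{app:pot}

Let
$G(\kappa,\zeta)=\frac1{2\pi}\log|(\kappa-\bar\zeta)/(\kappa-\zeta)|$ be the
Green function of $\HH$. A smooth function $\varphi$ of bounded support that
vanishes on $\R$ is the Green potential of $-\Delta\varphi$. Sweeping
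$-\Delta\varphi$ onto $K$ gives a finite signed measure $S\varphi$ on $K$
with
\begin{equation}\label{eq:sweep}
 G(S\varphi)=\varphi\ \text{ on }K,\qquad
 \int w\,d(S\varphi)=-\int_\Omega\tilde w\,\Delta\varphi .
\end{equation}
Here $\tilde w$ is the bounded harmonic function in $\Omega$ with boundary
values $w$ on $K$ and $0$ on $\R$. Take a cutoff $\chi$ equal to 1 near $K$,
and set $\varrho=S(\chi\imag\kappa)$ and $\sigma=S(\chi\imag\kappa^2)$.
Green's identity for $F_j$ and $(1-\chi)\imag\kappa^n$ in a large half-disk,
together with (\ref{eq:exp}), gives
\begin{equation}\label{eq:mass}
 d_j=-\int_\Omega F_j\,\Delta(\chi\imag\kappa)=\varrho(K_j),\qquad
 \mu_j=-\int_\Omega F_j\,\Delta(\chi\imag\kappa^2)=\sigma(K_j).
\end{equation}
Since $\arg\kappa=2\delta\imag\kappa$ on $K$, we have
\begin{equation}\label{eq:p}
 p=\frac{\arg\kappa}{2\delta}-G\varrho,\qquad
 M:=\imag\kappa-G\varrho=p+\imag\lambda,\qquad
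 2\delta b=\frac1\pi\int\arg\kappa\,d\varrho .
\end{equation}
The function $p$ is positive in $\Omega$ and zero on $K$. Hence
$\varrho=\Delta p$ is a positive measure that charges every subarc of $K$.
In particular, $d_j>0$ and $0\le2\delta b\le n_g$.

Suppose that a sequence of configurations converges. Any subsequential limit
of $F_j$ or $G\varrho$ is bounded and harmonic, and has the right boundary
values except possibly at band endpoints. So these functions converge
locally uniformly to those of the limit configuration. After reflection,
they also converge near $[-\infty,0]$. It follows that $d$, $\mu$, $b$,
$\gamma$ and $c$ are continuous. The same argument shows that $F_j\to0$ and
$d_j\to0$ if $J_j$ shrinks to a point while all bands remain bounded.

If all gaps are open, then $F_j=G\varrho_j$ with $\varrho_j=S\chi_j$, where
$\chi_j$ is a cutoff to a small neighborhood of $K_j$. Expansion at infinity
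gives $\int\imag\kappa\,d\varrho_j=d_j$ and
$\int\imag\kappa^2\,d\varrho_j=\mu_j$. Integrating the Poisson kernel over
the negative axis, we find
\begin{equation}\label{eq:flux}
 \pi\int_{-\infty}^0\partial_\eta F_j\,d\xi
 =\int\arg\kappa\,d\varrho_j=2\delta d_j .
\end{equation}
By continuity, the first and last expressions agree for all configurations.

On the real line, the Green function of $\Pi$ is $W(s-s')$, where
\[
 W(s)=\frac1{4\pi}\log\Big(1+\frac{4h^2}{s^2}\Big),\qquad
 \hat W(\tau)=\frac{1-e^{-2h|\tau|}}{2|\tau|}>0,\qquad \int_\R W=h .
\]
It dominates $G$, because $\lambda(\HH)\subset\Pi$. Along $\mc Q$ the form
$d\lambda$ is real, so
$\eta\,d\lambda=\imag(\kappa\,d\lambda)=d\big(\eta(\xi-1/2\delta)\big)$.
Integrating $p=\eta-G\varrho$ from $\lambda(\kappa)$ to $\lambda_*$ gives
\begin{equation}\label{eq:pos0}
 0\le\frac{\arg\kappa}{\pi}\Big(\frac1{2\delta}-\real\kappa\Big)-\Gamma_j
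 =\frac1h\int_{\lambda(\kappa)}^{\lambda_*}G\varrho\,d\lambda\le n_g
 \qquad(\kappa\in K_j).
\end{equation}
With $\vartheta=\arg\kappa$, the product in (\ref{eq:pos0}) differs from
$-\real\kappa$ by
$\vartheta\big(1+(\pi-\vartheta)\cot\vartheta\big)/2\pi\delta$. This has
modulus at most $1/\delta$, since
$\pi\sin\vartheta\ge\vartheta(\pi-\vartheta)$. Therefore
\begin{equation}\label{eq:pos}
 |\real\kappa+\Gamma_j|\le n_g+1/\delta,\qquad 0\le\imag\kappa<h
 \qquad(\kappa\in K_j).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:param}}

We begin with injectivity, working in the $\lambda$-plane with $p=0$ on the
slits. The function $h-p$ is bounded and superharmonic in $\Pi$ and vanishes
on $\partial\Pi$, so it is a Green potential. On the real line this reads
\[
 p=h-W*d\mc N,
\]
where $\mc N(s)$ is the mass that $\Delta p$ gives to $(-\infty,s]$. The
function $\mc N$ is continuous, increases strictly on $J_1,\dots,J_{g+1}$,
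and is locally constant elsewhere.

For $s>\lambda_*$, let $\kappa_-<\kappa_+$ be the positive solutions of
$\lambda(\kappa)=s$. Since $\Delta p=\Delta M$,
\[
 \mc N(s)=n_g+\int_{\kappa_-}^{\kappa_+}\partial_\eta M\,d\xi .
\]
The integrand is bounded near $0$ and equals $1+O(\xi^{-2})$ at infinity.
Also, $\kappa_-$ tends to zero exponentially and
$\kappa_+=s+\frac{\log s}{2\delta}+O(\frac{\log s}{s})$. Thus
\[
 \mc N(s)=s+\frac{\log s}{2\delta}+\text{const}
 +O\Big(\frac{\log s}{s}\Big),\qquad s\to+\infty .
\]

Take two configurations with the same $(d,\gamma)$, and translate the slits
of the second horizontally so that the constants in this formula agree. Then
$Y=\mc N-\tilde{\mc N}$ is continuous, lies in $L^2(\R)$, and vanishes at
$\pm\infty$. Set $Q(s)=\int_s^\infty p$. The functions $Q-\tilde Q$ and
$W*Y$ have the same derivative and both vanish at $+\infty$, so they are
equal.

On the $j$th band, $Q=h\Gamma_j$ while $\mc N$ increases to $n_j$. On the
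$j$th gap, $\mc N=n_j$ while $Q$ decreases. Also, $\mc N=0$ to the left of
$J_1$ and $Q=0$ on $J_{g+1}$. So $(\mc N,Q)$ moves along a decreasing
staircase that depends only on $(d,\gamma)$. Since
$(\tilde{\mc N},\tilde Q)$ lies on the same staircase, $Y(Q-\tilde Q)\le0$
at every point. Hence $\int Y\,(W*Y)\le0$, and $\hat W>0$ gives $Y=0$. The
function $\mc N$ and the numbers $n_j$ determine all the intervals $J_j$, so
the configurations coincide.

The map is continuous by Appendix~\ref{app:pot}. It is also proper: if
$(d,\gamma)$ stays in a compact set, the bands remain bounded by
(\ref{eq:pos}), and none of them can shrink to a point. By invariance of
domain, the image of the configurations with all gaps open is open in
$(0,\infty)^{2g}$. By properness it is also closed there, so it is all of
$(0,\infty)^{2g}$. The full image is closed, so the map is onto. A proper
continuous bijection between these spaces is a homeomorphism. \qed

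\subsection{Proof of Proposition~\ref{prop:speeds}}

(a) By (\ref{eq:pos}), $K_j$ lies in a disk of fixed radius about
$-\Gamma_j$. We may therefore take
$\chi=1-\prod_r\big(1-\chi_0(\kappa+\Gamma_r)\big)$ with a fixed cutoff
$\chi_0$. The derivatives of $\chi$, the area of its support, and
$\imag\kappa$ on its support are bounded independently of $\gamma$.
Comparison with the harmonic measure of a half-disk gives
$F_j\le C\imag\kappa/|\kappa+\Gamma_j|^2$ for $|\kappa+\Gamma_j|$ large.
Hence
\begin{equation}\label{eq:decay}
 F_j\le C(1+|\kappa+\Gamma_j|)^{-2}\quad\text{on the support of }\chi .
\end{equation}
By (\ref{eq:mass}),
\[
 \mu_j+2\Gamma_jd_j
 =-\int_\Omega F_j\,\Delta\big(\chi\imag(\kappa+\Gamma_j)^2\big).
\]
The Laplacian here is $O(1+|\kappa+\Gamma_j|)$, so the integral is bounded.
Since $b$ is bounded, (a) follows.

(b) Let $F=F_j/d_j-F_{j+1}/d_{j+1}$, and let $K_j^\circ$ be $K_j$ without
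its endpoints. By the maximum principle, each component of
$\{F>0\}\cap\Omega$ has a boundary point on $K_j^\circ$. So
$U_+=\{F>0\}\cup K_j^\circ$ is an open connected subset of $\HH$. The same
holds for $U_-=\{F<0\}\cup K_{j+1}^\circ$, and the two sets are disjoint. On
the negative axis, $\partial_\eta F$ has integral zero by (\ref{eq:flux}).
It is not identically zero, by unique continuation, so it takes both signs.
Thus both $U_+$ and $U_-$ reach the negative axis.

Suppose that $c_j=c_{j+1}$. Then the expansion of $F$ at infinity begins
with a multiple of $\imag\kappa^{-n}$ for some $n\ge3$. So there are three
rays to infinity in $\HH$, in order of increasing argument, on which the
signs of $F$ alternate. Say the outer two lie in $U_+$. Joining them inside
$U_+$, we obtain a Jordan curve through $\infty$ that separates the far part
of the middle ray from the real axis. This contradicts the connectedness of
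$U_-$. Hence $c_j-c_{j+1}$ never vanishes on $[0,\infty)^g$. By (a) it is
positive for large $\gamma_j$, so it is positive everywhere.

(c) Let all gaps be closed, and let $L$ be the total length of the bands.
Then $\tilde\kappa=\lambda^{-1}(\lambda(\kappa)+L)=\kappa+L+O(1/\kappa)$
maps $\Omega$ conformally onto $\HH$. We have $p=\arg\tilde\kappa/2\delta$,
so $2\delta b=L$. The two sides of $K_1\cup\dots\cup K_j$ go to an interval
$[r_-,r_+]\subset(0,\infty)$ with $\lambda(r_-)=\lambda(r_+)$. Expanding its
harmonic measure
$\frac1\pi\arg\frac{\tilde\kappa-r_+}{\tilde\kappa-r_-}$ gives
\[
 n_j=r_+-r_-,\qquad \mu_1+\dots+\mu_j=r_+^2-r_-^2-2Ln_j .
\]
Thus $d_1c_1+\dots+d_jc_j=-n_j(r_++r_-)$. Finally,
$\lambda(r_-)=\lambda(r_+)$ says that $r_+/r_-=e^{2\delta n_j}$, so
$r_++r_-=n_j\coth(n_j\delta)$.

(d) By (\ref{eq:pos}), $K_1$ escapes to the left and $K_2$ stays bounded.
Along a subsequence, $K_2\to K^*$. Use (\ref{eq:sweep}) with $w=0$ on $K_1$
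and with $w=1$ or $w=\imag\kappa$ on $K_2$. Then $0\le\tilde w\le CF_2$, and
$\tilde w$ converges locally to the corresponding function for $K^*$ alone.
By (\ref{eq:decay}), the part of each integral that lies near $K_1$ is
$O(1/\gamma_1)$. So $d_2$, $\mu_2$ and $\int_{K_2}\imag\kappa\,d\varrho$
tend to their values for $K^*$. In particular, $K^*$ is the one-band
configuration with wave number $d_2$ and closed gap, whose speed is
$-d_2\coth(d_2\delta)$ by (c). The remaining contribution to $c_2$ is
$-\frac2\pi\int_{K_1}\arg\kappa\,d\varrho$, which tends to $-2d_1$. \qed

\section{Proof of Theorem~\ref{thm:multi}}\label{app:theta}

By a Galilean transformation we may assume that $\alpha_0=0$.

\subsection{Continuity of the Theta Series}\label{app:cont}

The functions $F_j$ are linearly independent modulo constants on any disk in
$\Omega$. Hence $D(l)\ge\varepsilon|l|^2$, locally uniformly in the
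configuration. By Fatou's lemma, $D(l)$ is lower semicontinuous in the
configuration.

Suppose that $D(l)$ is finite at a limit configuration. Then $\sum l_jF_j$
is constant on each component of the limiting slit set. There are piecewise
linear homeomorphisms of $\Pi$, equal to the identity outside a compact set
and with distortion tending to 1, that take each such component onto the
convex hull of the nearby intervals $J_j$. Transplanting $\sum l_jF_j$ by
these maps and using Dirichlet's principle gives upper semicontinuity. So
$D(l)$ is continuous with values in $[0,\infty]$. Therefore $\theta$ depends
continuously on $\gamma\in[0,\infty)^g$, locally uniformly on
$\mathbb C^g$. At $\gamma=0$ we have $\theta=1$, and Poisson summation shows
that $\theta>0$ on $\R^g$ for every $\gamma$.

\subsection{The Riemann Surface}\label{app:surface}

We use the following theorem of Krichever \cite{kr77}; see
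\cite[Theorem~2.1]{kalla} for the equivalent theta identity. Let $X$ be a
compact Riemann surface with canonical cycles $\mathsf a_j$, $\mathsf b_j$.
Let $A$ be the Abel map based at a point $P$, with $\mathsf a$-periods
$2\pi I$ and $\mathsf b$-periods $iB$, and let
$\theta(z)=\sum_l\exp(-\frac12l\cdot Bl+il\cdot z)$. Let $k$ and $E$ be
abelian integrals with zero $\mathsf a$-periods that are holomorphic except
at $P$, where $1/k$ is a local coordinate and $E=k^2+O(1/k)$. Denote their
vectors of $\mathsf b$-periods by $U$ and $V$. Then, for any
$z^0\in\mathbb C^g$ and $z=z^0+Ux+Vt$,
\begin{equation}\label{eq:ba}
 \psi=e^{ikx+iEt}\,\frac{\theta(z+A)}{\theta(z)}
 \qquad\text{satisfies}\qquad
 i\psi_t-\psi_{xx}=2\psi\,\partial_x^2\log\theta(z)
\end{equation}
wherever $\theta(z)\ne0$. Here $k$, $E$ and $A$ are continued along the same
path.

Assume that all gaps are open. Let $X$ be the double of $\Omega$, which has
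genus $g$, and let $P=\infty$. The cycle $\mathsf a_j$ runs from $\R$ to
$K_j$ in $\Omega$ and returns along the mirror image. The cycle
$\mathsf b_j$ runs clockwise around $K_j$. For a real measure $\tau$ on $K$,
put
\[
 \Lambda[\tau](\kappa)=\frac1{2\pi i}\int
 \log\frac{\kappa-\bar\zeta}{\kappa-\zeta}\,d\tau(\zeta)
 =\frac1\pi\sum_{n\ge1}\frac1{n\kappa^n}\int\imag\zeta^n\,d\tau(\zeta),
\]
where the series holds near infinity. Its imaginary part is $-G\tau$ and its
$\mathsf b_j$-period is $\tau(K_j)$. Continuation along the negative axis
gives $\Lambda[\tau](0)=-\frac1\pi\int\arg\zeta\,d\tau$. Define
\begin{gather*}
 A_j=i\pi\Lambda[\varrho_j],\qquad k=\kappa+2\delta b+\Lambda[\varrho],\\
 E=\kappa^2+\Lambda[\sigma]+4\delta b\,k-4\delta^2b^2+2b .
\end{gather*}

Since $\real A_j=\pi F_j$ is locally constant on $\partial\Omega$, the
differential $dA_j$ extends holomorphically to $X$ by reflection. It has the
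required $\mathsf a$-periods, and
$B_{jr}=\pi\varrho_j(K_r)=\pi\int\nabla F_j\cdot\nabla F_r$. So the theta
function of $X$ is (\ref{eq:theta}). The functions $k$ and $E$ are real on
$\partial\Omega$. They therefore extend to abelian integrals with zero
$\mathsf a$-periods, and $E=k^2+O(1/k)$ at infinity. By (\ref{eq:mass}),
$U_j=d_j$ and $V_j=\mu_j+4\delta bd_j=-c_jd_j$, in agreement with
(\ref{eq:f}).

At $\kappa=0$, equations (\ref{eq:p}) and (\ref{eq:flux}) give
\begin{equation}\label{eq:collinear}
 k(0)=0,\qquad A(0)=-2i\delta\,d .
\end{equation}
The second identity is the collinearity condition of \cite{tutiya}, which
thus holds in every genus. The symmetry of $G$ gives
$\int\imag\kappa\,d\sigma=\int\imag\kappa^2\,d\varrho$. Combining this with
(\ref{eq:pos0}), we get
\begin{equation}\label{eq:E0}
 E(0)=2\int\frac{\arg\kappa}{\pi}\Big(\frac1{2\delta}-\real\kappa\Big)
 d\varrho-4\delta^2b^2=2\sum_jn_j\gamma_j+O(1).
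\end{equation}
Now evaluate (\ref{eq:ba}) at $\kappa=0$ with $z^0=\phi+i\delta d$. By
(\ref{eq:collinear}), $\psi=e^{iE(0)t}f_-/f_+$. In terms of
$\ell=\log(f_-/f_+)$, the equation becomes
\begin{equation}\label{eq:bil}
 i\ell_t-\partial_x^2\log(f_+f_-)-\ell_x^2=E(0).
\end{equation}

\subsection{Absence of Zeros in the Strip}

Let $\mc O$ be the set of $\gamma\in(0,\infty)^g$ for which
$\theta(\phi+iyd)\ne0$ whenever $\phi\in\R^g$ and $|y|\le\delta$. By
Appendix~\ref{app:cont}, $\mc O$ is open and contains all small $\gamma$.

Let $\gamma\in\mc O$. Then $\log f$ is periodic and analytic in the closed
strip, so (\ref{eq:fourier}) holds. Applying $2\partial_x$ to (\ref{eq:bil})
shows that $u=2i\ell_x$ solves (\ref{eq:ilw}). It is real because
$f_+=\overline{f_-}$. Moreover, $\ell$ has mean zero in $x$ at every time,
so averaging (\ref{eq:bil}) gives
\begin{equation}\label{eq:L2}
 \frac1{2\pi}\int_0^{2\pi}u^2\,dx=4E(0).
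\end{equation}
By (\ref{eq:fourier}), for all $\phi$ and all $|y|\le\delta$,
\[
 \frac1{2\pi}\int_0^{2\pi}\Big|\frac{f_x}{f}(x+iy,0)\Big|^2dx
 =\sum_nn^2e^{-2ny}|L_n|^2\le C_\delta E(0).
\]
The right side is locally bounded in $\gamma$ by (\ref{eq:E0}). At a limit
point of $\mc O$ in $(0,\infty)^g$, Fatou's lemma then shows that $f_x/f$ is
square integrable over a period on each of these lines. The function
$f(\cdot,0)$ is not identically zero, and a zero on one of the lines would
give $f_x/f$ a pole there. So $\mc O$ is also closed, and
$\mc O=(0,\infty)^g$.

If some gaps are closed, merge the intervals that touch, and translate in
$\lambda$ so that the ray again starts at $\lambda_*$. Harmonic measures,
Dirichlet integrals and $\varrho=\Delta p$ depend only on the slit domain.
So $f(\cdot,0)$ is also the function attached to this \emph{reduced}
configuration, whose wave numbers are the $n_j$ of the open gaps. It
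therefore has no zeros in the strip, for any $\phi$. It follows that $u$ is
defined and continuous on the whole closed orthant, and that it solves
(\ref{eq:ilw}) there by passage to the limit. By uniqueness of smooth
solutions, it equals the solution attached to the reduced configuration.
This proves (a), and (b) follows from (\ref{eq:E0}) and (\ref{eq:L2}).

\subsection{Distinctness of the Solutions}

It remains to prove (c), for which we pass to reduced configurations. The
statements about zero or one open gap are immediate from (\ref{eq:theta}).
By (\ref{eq:fourier}), $u$ determines the real potential
$\mc V=2\partial_x^2\log f$. For large real $k$, (\ref{eq:ba}) with
$z^0=\phi$ gives a solution of $i\psi_t=\psi_{xx}+\mc V\psi$ with Floquet
multiplier $e^{2\pi ik}$ and
\begin{equation}\label{eq:psi}
 \psi=e^{ikx+iE(k)t}\big(1+O(1/k)\big)\quad\text{uniformly in }(x,t).
\end{equation}

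Suppose that two configurations give the same $u$. For equal $k$, the
integral $\int_0^{2\pi}\psi\overline{\tilde\psi}\,dx$ is independent of $t$,
so (\ref{eq:psi}) forces $E(k)=\tilde E(k)$. Consider the meromorphic
functions $E'=dE/dk$ and $E''=dE'/dk$ on $X$. At $\infty$, $E'$ has a simple
pole and $E''$ is finite, while every other pole of $E'$ is a pole of $E''$.
Hence these two functions generate the function field of $X$, and the germ
$\tilde k^{-1}\circ k$ extends to an isomorphism $X\to\tilde X$.

This isomorphism commutes with the reflections and maps $\Omega$ onto
$\tilde\Omega$. It also fixes $\kappa=0$, which is the only zero of the
increasing function $k$ continued along $\R$ from $-\infty$. So it preserves
$p$, $M=\imag k$ and $\imag\lambda=M-p$. It is therefore a real translation
in $\lambda$, and $\gamma=\tilde\gamma$.

Finally, suppose that $u$ travels with speed $c$, so that
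$\mc V=\mc V(x-ct)$. Average the quasi-periodic function
$e^{icy/2-i(E+ck)t}\psi(y+ct,t)$ over $t\in\R$. By (\ref{eq:psi}), the
result is a non-zero solution of Hill's equation
\[
 -\varphi''-\mc V\varphi=(E+ck+c^2/4)\varphi
\]
with multiplier $e^{2\pi i(k+c/2)}$. The Hill discriminant $\mc D$ thus
satisfies $\mc D(E+ck+c^2/4)=2\cos(2\pi k+\pi c)$ for large real $k$.
Continue this identity around $\mathsf b_j$. Since $d_j$ is an integer, we
find that $\mc D$ is invariant under translation by $d_j(c-c_j)$. But
$\mc D(s)\to+\infty$ as $s\to-\infty$, so $c_j=c$ for every $j$. By
Proposition~\ref{prop:speeds}(b), at most one gap is open. \qed

\section{Two Computations for Two Bands}

\subsection{Proof of (\ref{eq:edge})}\label{app:edge}

If $\gamma_1=0<\gamma_2$, then $K$ is a single arc and the double of
$\Omega$ is the torus $\mathbb C/(2\pi\Z+iB\Z)$. We use
Appendix~\ref{app:surface} for this one-band configuration, which has the
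same $\varrho$, $\sigma$ and $b$. The integral $E+ck$ has no periods and a
single double pole, at which $A=iN/k+O(k^{-2})$. So
$E+ck=-N^2\wp(A)+\text{const}$. On $K$ we have $A=\pi+iy$ with $y$ real, and
\[
 \wp(\pi+iy)=\text{const}
 +\frac14\sum_{n\in\Z}\operatorname{sech}^2\frac{y-nB}{2}.
\]
This function has total variation at most $\frac12$ over a period, so its
oscillation is at most $\frac14$.

The Laplacian of $\imag(E+ck)$ is $\sigma+(4\delta b+c)\varrho$, which gives
$K_2$ the mass $d_2(c-c_2)$. The two sides of $K_2$ form one arc of the
boundary circle $\real A=\pi$. By the Cauchy-Riemann equations, the mass is,
up to sign, the increment of $E+ck$ along this arc. Hence
$d_2|c-c_2|\le N^2/4$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}\label{app:deep}

By (\ref{eq:pos}), along a subsequence the arcs $K_j$ collapse onto bounded
intervals $I_j\subset(-\infty,0]$. Each arc is a graph over the real axis.
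By Beurling's estimate \cite{gm}, $F_j$ tends to the harmonic measure of
$I_j$ in $\HH$. After reflection, the convergence is locally uniform on the
sphere minus $I_1\cup I_2$. Thus $|I_j|=d_j$ and
$\mu_j\to\int_{I_j}2s\,ds$.

On bounded parts of $\mc Q$ we have $\lambda-\kappa\to0$. Also $p/h\to1$ at
real points that keep a fixed distance from the slits, because their
distance to $\partial\Pi$ is $h\to0$. So the limiting gaps have lengths
$\gamma_j$. The limit is therefore independent of the subsequence:
\[
 I_2=[-\gamma_2-d_2,\,-\gamma_2],\qquad
 I_1=[-\gamma_1-\gamma_2-N,\,-\gamma_1-\gamma_2-d_2].
\]
Since $\arg\kappa\to\pi$ on $K$, we have $2\delta b\to N$, and so
\[
 c_1\to2\gamma_1+2\gamma_2-N',\qquad c_2\to2\gamma_2-N-N'.
\]
Substituting in (\ref{eq:om}) gives the frequency and mean of \cite{aw}.

Put $\beta=-B_{12}$ and
$\varepsilon_j=\pi\int_0^\infty\partial_\eta F_j\,d\xi$. By (\ref{eq:flux}),
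$B_{j1}+B_{j2}=\pi\varrho_j(K)=2\delta d_j+\varepsilon_j$. Hence
\[
 f_-=\sum_{l\in\Z^2}\exp\Big(-\delta\sum_jd_j(l_j^2-l_j)
 -\frac{\varepsilon_1l_1^2+\varepsilon_2l_2^2+\beta(l_1-l_2)^2}{2}
 +i\,l\cdot z\Big).
\]
The number $\beta/\pi$ is the flux of $F_1$ into $K_2$. By Green's identity,
it is the integral of $F_1\partial_\xi F_2-F_2\partial_\xi F_1$ over a
vertical half-line between the bands. So $\beta$ and $\varepsilon_j$
converge to the corresponding quantities for the limit functions:
\[
 \beta\to\int_{I_1}\!\int_{I_2}\frac{ds\,ds'}{(s-s')^2}=-\log q_0,\qquad
 \varepsilon_j\to\int_{I_j}\!\int_0^\infty\frac{ds\,ds'}{(s-s')^2}=-\log q_j,
\]
where
\[
 q_0=\frac{\gamma_1(\gamma_1+N)}{(\gamma_1+N')(\gamma_1+N-N')},\quad
 q_1=\frac{\gamma_1+\gamma_2+N-N'}{\gamma_1+\gamma_2+N},\quad
 q_2=\frac{\gamma_2}{\gamma_2+N-N'} .
\]
By dominated convergence, only the terms with $l\in\{0,1\}^2$ survive, and
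\[
 f_-\to1+\sqrt{q_0q_1}\,e^{iz_1}+\sqrt{q_0q_2}\,e^{iz_2}
 +\sqrt{q_1q_2}\,e^{i(z_1+z_2)}
\]
with all derivatives. This is $e^{iNx}P(e^{-ix})$, where $P$ is the
polynomial in the main theorem of \cite{aw}. Its roots are shown there to
lie inside the unit disk, so the limit has no real zeros. Therefore
$u=\alpha_0+4\real(i\partial_x\log f_-)$ converges to the solution of
\cite{aw}. \qed

\end{document}
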